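\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cJ}{\mathscr{J}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title[Fractional Kolmogorov equations with superlinear drift]{Two-sided kernel estimates for fractional Kolmogorov equations with superlinear drift}
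\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two-sided bounds, global in space and time, for the heat kernel of the fractional Laplacian with a dissipative drift of superlinear growth. Each of the two bounds is shown to be equivalent to a condition on the flow of the drift. We also find the exact order of ultracontractivity with respect to the invariant measure.
\end{abstract}

\maketitle

\section{Introduction}

We consider the nonlocal evolution equation
\begin{equation}\label{eq.cp}
\partial_t w(t,x)=\A w(t,x),\qquad (t,x)\in(0,\infty)\times\R^d,
\end{equation}
where $d\ge1$, $\alpha\in(0,2)$ and
\[
\A=\Delta^{\alpha/2}+b\cdot\nabla,\qquad \Delta^{\alpha/2}:=-(-\Delta)^{\alpha/2}.
\]
The drift points inwards and grows faster than linearly. The following hypothesis is in force in the whole paper.

\begin{hyp}\label{hyp1}
We have $b\in C^1(\R^d,\R^d)$, and there are constants $q,\kappa,\Lambda>0$ and $K\ge1$ such that, with $\br{x}:=\max\{|x|,K\}$,
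\begin{enumerate}
\item $|b(x)|\le\Lambda\br{x}^{1+q}$ and $\|Db(x)\|\le\Lambda\br{x}^q$ for all $x\in\R^d$;
\item $b(x)\cdot x\le-\kappa|x|^{2+q}$ for $|x|\ge K$;
\item $\|Db(x)-Db(y)\|\le R^q\omega(|x-y|/R)$ for $R\ge K$ and $|x|,|y|\le R$, where $\omega$ is a nondecreasing function with $\omega(0+)=0$.
\end{enumerate}
\end{hyp}

Typical examples are $b(x)=-|x|^qx$ and the double well drift $b(x)=x-|x|^2x$. No one-sided Lipschitz condition is imposed.

The operator $\A$ generates the Markov process
\begin{equation}\label{eq.sde}
X^x_t=x+\int_0^tb(X^x_s)\,ds+L_t,
\end{equation}
where $L$ is the isotropic $\alpha$-stable process. We shall see that the law $P_t(x,\cdot)$ of $X_t^x$ has a density $p(t,x,\cdot)$, the heat kernel of \eqref{eq.cp}. We write $\ph_t$ for the flow of the equation $\dot x=b(x)$.

Sharp bounds for $p$ are known for drifts of at most linear growth. Bogdan and Jakubowski \cite{BJ} treated Kato class drifts for $\alpha>1$, and Knopova and Kulik \cite{KK} treated bounded Lipschitz drifts for all $\alpha$. For H\"older continuous drifts of linear growth, Menozzi and Zhang \cite{MZ} proved that
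\begin{equation}\label{eq.mz}
p(t,x,y)\asymp\frac{t}{(t^{1/\alpha}+|y-\ph_t(x)|)^{d+\alpha}}
\end{equation}
on bounded time intervals, with a mollified flow if $b$ is not Lipschitz continuous. See \cite{LRW} for bounds which are uniform as $\alpha\to2$, under the same growth restriction.

Less is known for superlinear drifts. Uniform ergodicity is proved in \cite{ZZ}. Lafleche \cite{La} showed that solutions of the adjoint equation enter weighted $L^r$-spaces for $r$ below some threshold, and reached $L^\infty$ for drifts of at most linear growth. Chen and Wang \cite{CW} recently derived ultracontractivity from a Harnack inequality for one-sided Lipschitz drifts. In dimension one, the tail of the invariant measure was studied in \cite{SG}, and the decay $|y|^{-1-\alpha-q}$ of its density appears in the physics literature, see \cite{CGKMT}. As far as we know, the problem of finding a counterpart of \eqref{eq.mz} has been open even for $d=1$ and $b(x)=-x^3$.

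Here we solve this problem. The time $t$ in \eqref{eq.mz} has to be replaced with a time which depends on the end point. Put
\[
\tau(t,y):=\min\{t,\br{y}^{-q}\},\qquad
H(t,x,y):=\frac{\tau(t,y)}{\big(\tau(t,y)^{1/\alpha}+|y-\ph_t(x)|\big)^{d+\alpha}},
\]
and let $\chi_t(x):=\br{\ph_t(x)}/\br{x}\in(0,1]$. We say that $b$ satisfies \eqref{L}, respectively \eqref{U}, if there are $C,\eps>0$ such that, for all $t\in[0,1]$ and $x\in\R^d$,
\begin{gather}
\|D\ph_t(x)\|^\alpha\chi_t(x)^q\le C\chi_t(x)^\eps,\tag{L}\label{L}\\
\Gamma_t(x):=\frac{\max\{\|D\ph_t(x)\|,\chi_t(x)\}^{d+\alpha}}{\det D\ph_t(x)}\,\chi_t(x)^q\le C\chi_t(x)^\eps.\tag{U}\label{U}
\end{gather}
Our main results, Theorems \ref{t.lower} and \ref{t.upper}, state that $p\ge cH$ if and only if \eqref{L} holds, and that $p\le CH$ if and only if \eqref{U} holds. As \eqref{U} implies \eqref{L}, the estimate
\begin{equation}\label{eq.main}
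p(t,x,y)\asymp H(t,x,y),\qquad t>0,\ x,y\in\R^d,
\end{equation}
is equivalent to \eqref{U}. When \eqref{U} fails, we do not identify the profile of $p$ for small times. However, for every drift in Hypothesis \ref{hyp1} we show in Theorem \ref{t.ultra} that the invariant density $\rho$ satisfies
\[
\sup_x\esssup_y\frac{p(t,x,y)}{\rho(y)}\asymp t^{-1-\frac d\alpha-\frac{d+\alpha}q},\qquad 0<t\le1 .
\]

In Section \ref{s.ex} we verify \eqref{U} for all drifts in dimension one and all radial drifts in any dimension. For gradients of homogeneous potentials we reduce both conditions to inequalities between eigenvalues of the Hessian. Convexity is not enough: for $b=-\nabla(x_1^4+2ax_1^2x_2^2+x_2^4)$ on $\R^2$, estimate \eqref{eq.main} holds exactly when
\[
\frac1{1+\alpha}<a<\frac{2+3\alpha}{2+\alpha}.
\]

For the upper bounds we use a scheme developed for second order operators in \cite{MPR,ALR,KLR}. There the supremum of the density against a time dependent weight is first made finite by an approximation. It is then estimated in terms of itself and of integrals of the density, uniformly in the approximation. We replace the energy estimates of those papers with a mean value inequality along backward orbits of the flow. Large jumps are split off as in Meyer's decomposition, cf.\ \cite{BGK}. The necessity of \eqref{L} and \eqref{U} rests on an argument of Datko type, cf.\ \cite{Da}.

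\subsection*{Notations}
Balls $B(y,r)$ and $B_R=B(0,R)$ are closed, and $\|\cdot\|$ is the operator norm of a matrix. The letters $C,c$ denote positive constants which depend only on $d,\alpha,b$ and may change from line to line. Further dependence is shown by a subscript, as in $C_A$. We write $F\asymp G$ if $cG\le F\le CG$. Inequalities for $p(t,x,y)$ and $\rho(y)$ are meant for almost every $y$, that is, as inequalities between measures. We abbreviate $\ell(x):=\br{x}^{-q}$.

The L\'evy measure of $L$ is $\nu(dz)=c_{d,\alpha}|z|^{-d-\alpha}dz$. We put $\Delta L_s=L_s-L_{s-}$ and $L_t^*=\sup_{s\le t}|L_s|$. By L\'evy's maximal inequality and scaling,
\begin{equation}\label{eq.max}
\PP(L_t^*\ge r)\le c_0\,t\,r^{-\alpha},\qquad t,r>0.
\end{equation}
We fix $M_0:=(2c_0)^{1/\alpha}$, so that $\PP(L_t^*\le M_0t^{1/\alpha})\ge1/2$.

\section{Preliminaries}

\subsection{The flow and its random perturbation}

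By Hypothesis \ref{hyp1}, the ball $B_K$ is forward invariant, and as long as $\ph_t(x)\notin B_K$ we have
\begin{equation}\label{eq.ell}
q\kappa\le\frac{d}{dt}\ell(\ph_t(x))\le q\Lambda .
\end{equation}
Hence $t\mapsto\br{\ph_t(x)}$ is nonincreasing, and $B_R$ is forward invariant for all $R\ge K$.

\begin{lem}\label{l.flow}
Let $t\in(0,1]$ and $x,z\in\R^d$.
\begin{enumerate}
\item We have $\ell(\ph_t(x))\asymp\ell(x)+t$. In particular, $\chi_t(x)^{-q}\asymp1+t\br{x}^q$ and $t\br{\ph_t(x)}^q\le C$.
\item $|\ph_t(z)-\ph_t(x)|\le C\chi_t(x)(\br{x}+|z-x|)$.
\item If $R\ge K$, $tR^q\le A$ and $x,z\in B_R$, then
\begin{gather*}
e^{-\Lambda A}|z-x|\le|\ph_t(z)-\ph_t(x)|\le e^{\Lambda A}|z-x|,\\
|\ph_t(z)-\ph_t(x)-D\ph_t(x)(z-x)|\le C_A\,\omega(C_A|z-x|/R)\,|z-x|.
\end{gather*}
\end{enumerate}
\end{lem}

\begin{proof}
(1) By \eqref{eq.ell}, $\min\{\ell(x)+q\kappa t,K^{-q}\}\le\ell(\ph_t(x))\le\ell(x)+q\Lambda t$. It remains to note that $\ell(x)+t\le2$.

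(2) Let $m=1+|z-x|/\br{x}$. Then $\br{z}\le m\br{x}$, so $\br{\ph_t(z)}\le Cm\br{\ph_t(x)}$ by (1). Now use the triangle inequality.

(3) Both orbits stay in $B_R$, where $\|Db\|\le\Lambda R^q$. Gronwall's lemma gives the first line. The difference $w_s=\ph_s(z)-\ph_s(x)$ satisfies $|\dot w_s-Db(\ph_s(x))w_s|\le R^q\omega(|w_s|/R)|w_s|$, and variation of constants gives the second line.
\end{proof}

We record two consequences of part (1). If $t\le1$ and $|y-\ph_t(x)|\le1$, then $\br{y}\le2\br{\ph_t(x)}$, whence $\tau(t,y)\asymp t$. Thus, for all $x$ and $y$,
\begin{equation}\label{eq.ttau}
t^{1/\alpha}\le C\big(\tau(t,y)^{1/\alpha}+|y-\ph_t(x)|\big),\qquad 0<t\le1.
\end{equation}
Moreover, $|\ph_t(x)|\le C$ for $t\ge1$, so that
\begin{equation}\label{eq.large}
H(t,x,y)\asymp\br{y}^{-d-\alpha-q},\qquad t\ge1.
\end{equation}

Equation \eqref{eq.sde} is solved path by path, since $Z=X^x-L$ satisfies the ordinary differential equation $\dot Z_s=b(Z_s+L_s)$. For $A>0$ we put $E_A:=\exp(2^q\Lambda A)$. For $R\ge K$, let $b_R$ be the composition of $b$ with the nearest point projection onto $B_{2R}$. Its Lipschitz constant is at most $\Lambda(2R)^q$.

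\begin{lem}\label{l.noise}
The solution of \eqref{eq.sde} exists for all times. Moreover, for $t\in(0,1]$ the following hold.
\begin{enumerate}
\item If $L_t^*\le M$, then $\br{Z_s}\le C_Ms^{-1/q}$ for $0<s\le t$.
\item If $R\ge K$, $x\in B_R$, $tR^q\le A$ and $E_AL_t^*\le R$, then $|X_s^x-\ph_s(x)|\le E_AL_t^*$ for $s\le t$.
\end{enumerate}
\end{lem}

\begin{proof}
If $|L_s|\le M$ and $|Z_s|$ exceeds a constant depending on $M$, then
\[
Z_s\cdot b(Z_s+L_s)\le-\kappa|Z_s|^{2+q}+\Lambda M(|Z_s|+M)^q|Z_s|\le-\tfrac\kappa2|Z_s|^{2+q}.
\]
This excludes explosion and gives (1), as in Lemma \ref{l.flow}(1). By Gronwall's lemma, the bound in (2) holds for the equation with $b_R$ in place of $b$. The solution of that equation therefore stays in $B_{2R}$ up to time $t$, and so it coincides with $X^x$.
\end{proof}

The only kernel estimate which we take from the literature is the following special case of \cite[Theorem 1.1]{MZ}.

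\begin{thm}\label{t.mz}
Let $F:[0,1]\times\R^d\to\R^d$ be measurable, with $F(s,0)=0$ and $|F(s,z)-F(s,z')|\le\kappa_0|z-z'|$. If $V_t=\int_0^tF(s,V_s)\,ds+L_t$, then $V_1$ has a density bounded by a constant depending only on $d,\alpha,\kappa_0$.
\end{thm}

\subsection{The conditions on the flow}

We first turn \eqref{U} into an estimate for pairs of orbits.

\begin{lem}\label{l.two}
Assume \eqref{U}. Then there is $\eps_1\in(0,q)$ such that, for $t\in[0,1]$ and $x\ne z$,
\[
G_t(x,z):=\Big(\frac{|\ph_t(z)-\ph_t(x)|}{|z-x|}\Big)^{d+\alpha}\frac{\chi_t(x)^q}{\det D\ph_t(x)}\le C\chi_t(x)^{\eps_1}.
\]
\end{lem}

\begin{proof}
We may assume that $\eps\le q$ in \eqref{U}. With $C$ as in \eqref{U}, fix $m>1$ such that $2^{d+\alpha}Cm^{-\eps}\le m^{-\eps/2}$. Apply Lemma \ref{l.flow}(1), (3) with $R=2\br{x}$. We obtain $\delta\in(0,1)$ such that, whenever $\chi_t(x)\ge1/m$ and $|z-x|\le\delta\br{x}$,
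\[
|\ph_t(z)-\ph_t(x)|\le\big(\|D\ph_t(x)\|+1/m\big)|z-x|,
\quad\text{and so}\quad G_t(x,z)\le2^{d+\alpha}\Gamma_t(x).
\]
If instead $|z-x|\ge\delta\br{x}$, then $G_t(x,z)\le C_\delta\Gamma_t(x)$ for all $t\le 1$, by Lemma \ref{l.flow}(2).

Now let $x,z,t$ be arbitrary. Let $t_*$ be the first $s\in[0,t]$ with $|\ph_s(z)-\ph_s(x)|\ge\delta\br{\ph_s(x)}$, and $t_*=t$ if there is none. Cut $[0,t_*]$ into intervals on which $\br{\ph_s(x)}$ drops exactly by the factor $m$, followed by one on which it drops by less. Both $G$ and $\chi$ are multiplicative along orbits. On each interval of the first kind we have $G\le m^{-\eps/2}=\chi^{\eps/2}$. On the remaining interval and on $[t_*,t]$ we have $G\le C\chi^\eps$. Multiplying these bounds gives the claim with $\eps_1=\eps/2$.
\end{proof}

The next lemma will produce the exponent $\eps$ in \eqref{L} and \eqref{U} from an integral bound.

\begin{lem}\label{l.datko}
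Let $c_*,C_*>0$, $R_*\ge K$ and $m=e^{2\Lambda C_*}$. Let $\xi_s=\ph_s(x)$, and let $g:[0,1]\to(0,\infty)$ be Lipschitz continuous with $|g'(s)|\le c_*\br{\xi_s}^qg(s)$. Suppose that
\begin{equation}\label{eq.datko}
\int_a^t\frac{g(t)}{g(s)}\br{\xi_s}^q\,ds\le C_*
\end{equation}
whenever $0\le a<t\le1$, $|\xi_t|\ge R_*$ and $|\xi_a|=m|\xi_t|$. Then $g(t)\le C'\chi_t(x)^\eps g(0)$ for $t\in[0,1]$, where $\eps=\log2/\log m$ and $C'$ does not depend on $x$ or $g$.
\end{lem}

\begin{proof}
For $a,t$ as in the statement, $\int_a^t\br{\xi_s}^qds\ge\Lambda^{-1}\log m=2C_*$. Hence there is $s\in[a,t)$ with $g(s)\ge2g(t)$.

Let $|\xi_t|\ge R_*$ and $t_0=t$. As long as $|x|\ge m|\xi_{t_j}|$, we find in this way $t_{j+1}<t_j$ with $g(t_{j+1})\ge2g(t_j)$ and $|\xi_{t_{j+1}}|\le m|\xi_{t_j}|$. As $g$ is bounded, the procedure stops at some index $n$, and then $\chi_{t_n}(x)>1/m$. Lemma \ref{l.flow}(1) gives $t_n\br{x}^q\le Cm^q$, so $g(t_n)\le C'g(0)$. Since $\chi_t(x)\ge m^{-n-1}$, we get
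\[
g(t)\le2^{-n}C'g(0)\le2C'\chi_t(x)^\eps g(0).
\]
If $|\xi_t|<R_*$, let $t'$ be the first time with $|\xi_{t'}|\le R_*$. The claim holds at $t'$, and we have $g(t)\le e^{c_*R_*^q}g(t')$ and $\chi_{t'}(x)\le R_*\chi_t(x)$.
\end{proof}

\subsection{The adjoint problem and its approximation}

For $y\in\R^d$, let $Y$ be the solution of
\begin{equation}\label{eq.Y}
Y_t=y-\int_0^tb(Y_s)\,ds+L_t
\end{equation}
up to its explosion time $\zeta$. For a probability density $f$ on $\R^d$ we define
\[
\cE_t:=\exp\Big(-\int_0^t\dv b(Y_s)\,ds\Big),\qquad u^f(t,y):=\E[\cE_tf(Y_t);\,t<\zeta].
\]

\begin{lem}\label{l.dual}
The function $u^f(t,\cdot)$ is a density of $\int P_t(x,\cdot)f(x)\,dx$.
\end{lem}

\begin{proof}
Fix $t>0$ and a path of $L$ which is continuous at $t$. The map $x\mapsto X_t^x$ is a $C^1$-diffeomorphism onto an open set $O$, with Jacobian $\exp\int_0^t\dv b(X_s^x)\,ds$. The reversed path $\hat Y_s=X^x_{(t-s)-}$ solves \eqref{eq.Y} with $y=X_t^x$ and with the noise $\hat L_s=L_{(t-s)-}-L_t$, and it ends at $\hat Y_t=x$. Conversely, $y\in O$ whenever this equation has a solution on all of $[0,t]$. Thus, for Borel functions $\psi\ge0$,
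\[
\int_{\R^d}\psi(X_t^x)f(x)\,dx=\int_O\psi(y)f(\hat Y_t)\exp\Big(-\int_0^t\dv b(\hat Y_s)\,ds\Big)dy .
\]
As $L$ is a symmetric L\'evy process, $\hat L$ and $L$ have the same law on $[0,t]$. Taking expectations finishes the proof.
\end{proof}

The weight $\cE_t$ is unbounded, so we approximate $u^f$. For $N\ge K$, let $\zeta_N$ be the exit time of $Y$ from $B_N$. For $\delta\in(0,\infty]$, let $T_\delta$ be the first $s<\zeta$ with $|\Delta L_s|>\delta\br{Y_{s-}}$, and $T_\delta=\infty$ if there is none. Put
\[
v(t,y)=v_{N,\delta}(t,y):=\E[\cE_tf(Y_t);\,t<\zeta_N\wedge T_\delta].
\]
Then $v$ vanishes for $|y|>N$, and it is bounded on $[0,1]\times\R^d$ if $f$ is bounded. Moreover, $v\le u^f$, so $\int v(t,y)\,dy\le1$, and $v_{N,\infty}\uparrow u^f$ as $N\to\infty$. For every stopping time $\sigma\le t$, the strong Markov property gives
\begin{equation}\label{eq.markov}
v(t,y)=\E[\cE_\sigma v(t-\sigma,Y_\sigma);\,\sigma<\zeta_N\wedge T_\delta].
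\end{equation}
The same identity holds for $u^f$, with $\zeta$ in place of $\zeta_N\wedge T_\delta$.

Given $x$, let $f_j$ be the uniform density on $B(x,1/j)$. As $X_t^x$ is continuous in $x$,
\begin{equation}\label{eq.weak}
u^{f_j}(t,y)\,dy\to P_t(x,dy)\quad\text{weakly as }j\to\infty.
\end{equation}
We put $p_*(t,x,y):=\liminf_ju^{f_j}(t,y)$. By Fatou's lemma, $P_t(x,dy)\ge p_*(t,x,y)\,dy$.

\section{Results for general dissipative drifts}

Neither \eqref{L} nor \eqref{U} is assumed in this section.

\subsection{Local estimates along backward orbits}

We write $y_s=\ph_{-s}(y)$ for the backward orbit of $y$, as long as it exists, and
\[
J_s:=\exp\Big(-\int_0^s\dv b(y_a)\,da\Big)=\frac1{\det D\ph_s(y_s)}.
\]

\begin{defn}
A triple $(y,h,R)$ with $h>0$ and $R\ge K$ is an \emph{$A$-step} if $hR^q\le A$ and if $y_s$ exists and lies in $B_R$ for $0\le s\le h$.
\end{defn}

Along an $A$-step we have $e^{-d\Lambda A}\le J_s\le e^{d\Lambda A}$. In the next result it is essential that the factors in front of $J_h$ and $J_s$ do not depend on $A$.

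\begin{prop}\label{p.local}
For every $A>0$ there is $\gamma_A\in(0,1/2]$ with the following property. Let $(y,h,R)$ be an $A$-step, $h\le t\le1$ and $0<r\le\gamma_AR$, and put
\[
\cT:=\{(t-s,z):\ 0\le s\le h,\ |z-y_s|\le r\}.
\]
\begin{enumerate}
\item The function $v=v_{N,\delta}$ satisfies
\begin{equation}\label{eq.up}
v(t,y)\le\min\Big\{\frac{C_A}{h^{d/\alpha}},\ 2J_h\sup_{B(y_h,r)}v(t-h,\cdot)\Big\}
+\frac{C_Ah}{r^{\alpha}}\sup_\cT v+\frac{C_Ah}{r^{d+\alpha}}.
\end{equation}
The last term can be omitted if $\delta\le r/(4R)$.
\item If $h\le\gamma_Ar^\alpha$, then for all $x\in\R^d$, with $c>0$ depending only on $d$ and $\alpha$,
\begin{equation}\label{eq.low}
p_*(t,x,y)\ge c\int_0^hJ_s\,\E\big[|X^x_{t-s}-y_s|^{-d-\alpha};\ |X^x_{t-s}-y_s|>2r\big]\,ds.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Choose $\gamma_A\le1/2$ so that $2^qdA\,\omega(\gamma_A)\le\log2$ and $c_0(2E_A)^\alpha\gamma_A\le1/2$. Let
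\[
\sigma:=\inf\{s:\ |L_s|>r/(2E_A)\}.
\]
By \eqref{eq.max}, $\PP(\sigma\le h)\le c_0(2E_A)^\alpha hr^{-\alpha}$. Let $\tilde Y$ solve \eqref{eq.Y} with $b_R$ in place of $b$. Gronwall's lemma gives $|\tilde Y_s-y_s|\le r/2$ for $s\le h$ with $s<\sigma$. Hence $\sigma\wedge h<\zeta$ and $Y=\tilde Y$ on $[0,\sigma\wedge h]$. By Hypothesis \ref{hyp1}(3), applied in $B_{2R}$,
\begin{equation}\label{eq.EJ}
\tfrac12J_s\le\cE_s\le2J_s,\qquad s\le\sigma\wedge h.
\end{equation}

(1) We use \eqref{eq.markov} with the stopping time $\sigma\wedge h$. Let $I_1,I_2,I_3$ be the contributions of the events
\[
\{\sigma>h\},\qquad\{\sigma\le h,\ |\Delta L_\sigma|\le r/2\},\qquad\{\sigma\le h,\ |\Delta L_\sigma|>r/2\}.
\]
By \eqref{eq.EJ}, $I_1\le2J_h\E[v(t-h,\tilde Y_h);\sigma>h]$, which is bounded by the second entry of the minimum. The process $V_s=h^{-1/\alpha}(\tilde Y_{hs}-y_{hs})$ is driven by the stable process $h^{-1/\alpha}L_{hs}$ and has the drift
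\[
F(s,z)=-h^{1-1/\alpha}\big[b_R(y_{hs}+h^{1/\alpha}z)-b_R(y_{hs})\big].
\]
Theorem \ref{t.mz}, with $\kappa_0=2^q\Lambda A$, shows that $\tilde Y_h$ has a density bounded by $C_Ah^{-d/\alpha}$. Since $v(t-h,\cdot)$ has mass at most one, also $I_1\le C_Ah^{-d/\alpha}$.

On the second event $(t-\sigma,Y_\sigma)\in\cT$, so $I_2\le C_Ahr^{-\alpha}\sup_\cT v$. Finally, by the compensation formula for the jumps of $L$ and the bound on the mass,
\[
I_3\le C_A\,\E\int_0^{\sigma\wedge h}\int_{|z|>r/2}v(t-s,Y_s+z)\,\nu(dz)\,ds\le C_Ahr^{-d-\alpha}.
\]
If $\delta\le r/(4R)$, then $|\Delta L_\sigma|>2\delta R\ge\delta\br{Y_{\sigma-}}$ on the third event. In this case $T_\delta\le\sigma$ there, and $I_3=0$.

(2) A jump of size greater than $r$ at a time $s\le\sigma$ forces $s=\sigma$. Hence \eqref{eq.markov} for $u^f$ and the compensation formula yield
\[
u^f(t,y)\ge\E\int_0^{\sigma\wedge h}\cE_s\int_{|z|>r}u^f(t-s,Y_s+z)\,\nu(dz)\,ds.
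\]
If $s<\sigma\wedge h$ and $|w-y_s|>2r$, then $r<|w-Y_s|\le2|w-y_s|$. As $\PP(\sigma>h)\ge1/2$, we infer from \eqref{eq.EJ} that
\[
u^f(t,y)\ge c\int_0^hJ_s\int_{|w-y_s|>2r}\frac{u^f(t-s,w)}{|w-y_s|^{d+\alpha}}\,dw\,ds .
\]
In the inner integral, $u^f$ is tested against a bounded lower semicontinuous function. We take $f=f_j$ and conclude by \eqref{eq.weak} and Fatou's lemma.
\end{proof}

\subsection{Global bounds}

Put $a_0:=\min\{1/2,(1-2^{-q})/(q\Lambda)\}$ and $\gamma:=\gamma_{2^q}$. By \eqref{eq.ell}, $\ell(y_s)\ge\ell(y)-q\Lambda s$. Therefore $(y,h,2\br{y})$ is a $2^q$-step whenever $0<h\le a_0\ell(y)$. We call it a \emph{short step}. Note also that
\begin{equation}\label{eq.short}
\tau(t-s,z)\ge c\,\tau(t,y)\qquad\text{if }s\le a_0\tau(t,y)\text{ and }|z-y_s|\le1,
\end{equation}
because then $t-s\ge t/2$ and $\br{z}\le3\br{y}$.

\begin{prop}\label{p.global}
Let $t\in(0,1]$, $x,y\in\R^d$ and $\tau=\tau(t,y)$.
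\begin{enumerate}
\item We have $u^f(t,y)\le C\tau^{-d/\alpha}$ for every bounded probability density $f$. In particular, $P_t(x,\cdot)$ has a density, and $p(t,x,y)\le C\tau^{-d/\alpha}$.
\item If $D>0$ and $\PP(|X^x_{t-s}-y_s|\le D)\ge1/2$ for all $s\in[0,a_0\tau]$, then $p_*(t,x,y)\ge c\,\tau D^{-d-\alpha}$.
\item $p(t,x,y)\ge c\,\tau^{1+(d+\alpha)/q}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $v=v_{N,\infty}$, and let $S<\infty$ be the supremum of $\tau^{d/\alpha}v$ over $(0,1]\times\R^d$. Apply \eqref{eq.up} to the short step with $h=a\tau$, where $0<a\le a_0$, and with $r=\gamma\tau^{1/\alpha}$. By \eqref{eq.short} we obtain
\[
S\le Ca^{-d/\alpha}+CaS+Ca .
\]
For small $a$ this bounds $S$ independently of $N$ and $f$. Now let $N\to\infty$ and use \eqref{eq.weak}.

(2) Let $r=\beta\tau^{1/\alpha}$ with $0<\beta\le\gamma$. By (1) and \eqref{eq.short}, $\PP(|X^x_{t-s}-y_s|\le2r)\le C\beta^d$ for $s\le a_0\tau$. Fix $\beta$ with $C\beta^d\le1/4$. Then the expectation in \eqref{eq.low} is at least $D^{-d-\alpha}/4$. We apply \eqref{eq.low} to the short step with $h=\min\{a_0,\gamma\beta^\alpha\}\tau$.

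(3) By Lemma \ref{l.noise}(1) with $M=M_0$, we can take $D=C\tau^{-1/q}$ in (2).
\end{proof}

\subsection{Ultracontractivity}

By Proposition \ref{p.global}(3), $p(1,x,y)\ge c\br{y}^{-d-\alpha-q}$ for all $x$. This is Doeblin's condition. Hence there is a unique invariant probability measure $\mu$, and $\sup_x\|P_t(x,\cdot)-\mu\|_{\rm TV}\le Ce^{-ct}$, as is also known from \cite{ZZ}. By invariance, $\mu$ has a density $\rho$, and
\begin{equation}\label{eq.rho}
\rho(y)\ge c\br{y}^{-d-\alpha-q}.
\end{equation}

\begin{thm}\label{t.ultra}
Let $\vartheta=1+\frac d\alpha+\frac{d+\alpha}q$. Then
\[
\sup_x\esssup_y\frac{p(t,x,y)}{\rho(y)}\asymp t^{-\vartheta}\quad(0<t\le1),\qquad
\Big|\frac{p(t,x,y)}{\rho(y)}-1\Big|\le Ce^{-ct}\quad(t\ge1).
\]
\end{thm}

\begin{proof}
\emph{Step 1: paths without large jumps.} By \eqref{eq.ell}, there is $\beta\in(0,\gamma]$ such that $|y_h|\ge(1+2\beta)|y|$ whenever $|y|>K$ and $h=a_0\ell(y)$. Let $\delta=\beta/8$, let $f$ be bounded and let $v=v_{N,\delta}$. For $k\ge1+(d+\alpha)/q$ consider the weight
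\[
W(t,y):=t^{-d/\alpha}\big(\tau(t,y)/t\big)^k .
\]
As $W\ge N^{-qk}$ on $(0,1]\times B_N$, the supremum $S$ of $v/W$ over $(0,1]\times\R^d$ is finite.

Let $M\ge2K^q$. If $t\le M\ell(y)$, then $v(t,y)\le CM^{k+d/\alpha}W(t,y)$ by Proposition \ref{p.global}(1). If $t>M\ell(y)$, then $|y|>K$. We use the short step with $h=a_0\ell(y)\le t/M$ and $r=\beta|y|$. Here $\delta=r/(4R)$ and $hr^{-\alpha}\le C/M$. Moreover, $|z|\ge|y|/2$ on $\cT$, and $|z|\ge(1+\beta)|y|$ on $B(y_h,r)$. So \eqref{eq.up}, without its last term, gives
\[
v(t,y)\le C\Big(1-\frac1M\Big)^{-k-d/\alpha}\Big[(1+\beta)^{-qk}+\frac{2^{qk}}M\Big]S\,W(t,y),
\]
with $C$ independent of $k$ and $M$. Choose first $k$ and then $M$ so that the factor in front of $S$ is at most $1/2$. It follows that $S\le C$, uniformly in $N$ and $f$. By the choice of $k$ and \eqref{eq.rho}, the limit $v_\delta:=\lim_Nv_{N,\delta}$ satisfies
\begin{equation}\label{eq.vdelta}
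v_\delta(t,y)\le Ct^{-\vartheta}\br{y}^{-d-\alpha-q}\le Ct^{-\vartheta}\rho(y).
\end{equation}

\emph{Step 2: large jumps.} Put $(\cJ g)(y)=\int_{|z|>\delta\br{y}}g(y+z)\,\nu(dz)$. For any probability density $f$, the strong Markov property at $T_\delta$ and the compensation formula yield
\begin{equation}\label{eq.meyer}
u^f(t,y)=v_\delta(t,y)+\E\int_0^{t\wedge T_\delta\wedge\zeta}\cE_s\,\big(\cJ u^f(t-s,\cdot)\big)(Y_s)\,ds .
\end{equation}
Every probability density $g$ satisfies $\cJ g(y)\le C\br{y}^{-d-\alpha}$. On the other hand, the set $\{w:K\le|w|\le2K,\ w\cdot y\le0\}$ has $\mu$-measure at least $c$ by \eqref{eq.rho}, and $\br{y}\le|w-y|\le3\br{y}$ on it. Thus $\cJ\rho(y)\ge c\br{y}^{-d-\alpha}$, and so $\cJ g\le C\cJ\rho$.

By Lemma \ref{l.dual}, $u^\rho(s,\cdot)=\rho$ almost everywhere for each $s$. Comparing \eqref{eq.meyer} for a bounded $f$ with \eqref{eq.meyer} for $\rho$, we find $u^f(t,\cdot)\le v_\delta(t,\cdot)+C\rho$. Now \eqref{eq.vdelta} and \eqref{eq.weak} give $p(t,x,y)\le Ct^{-\vartheta}\rho(y)$ for $t\le1$. The assertion for $t\ge1$ follows from
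\[
P_t(x,\cdot)-\mu=\int P_1(z,\cdot)\,\big(P_{t-1}(x,dz)-\mu(dz)\big).
\]

\emph{Step 3: sharpness.} Take a smooth nondecreasing function $\psi$ which is constant on $[0,1/2]$ and on $[3,\infty)$, with $\psi'\ge1$ on $[1,2]$. For $R\ge2K$ let $\psi_R(y)=\psi(|y|/R)$. Then $\int\A\psi_R\,d\mu=0$ and $|\Delta^{\alpha/2}\psi_R|\le CR^{-\alpha}$. The function $-b\cdot\nabla\psi_R$ is nonnegative, and it is at least $\kappa R^q$ for $R\le|y|\le2R$. Therefore
\[
\mu(\{R\le|y|\le2R\})\le CR^{-\alpha-q}.
\]
Define $R$ by $t=a_0(2R)^{-q}$ and put $r=E_{2^q}M_0t^{1/\alpha}$. Let $t$ be so small that $R\ge2K$ and $r\le R/3$. By Fubini's theorem there is a point $y$ with $4R/3\le|y|\le5R/3$ and
\[
\mu(B(y,r))\le Cr^dR^{-d-\alpha-q}\le Ct^{\vartheta}.
\]
Since $(y,t,2|y|)$ is a short step, Lemma \ref{l.noise}(2) gives $P_t(y_t,B(y,r))\ge1/2$. This proves the lower bound for small $t$. For the other $t\le1$ it suffices to note that the supremum is at least $1$.
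\end{proof}

\section{Pointwise estimates of the transition kernels}

We now compare $p$ with $H$. By \eqref{eq.large} and the Chapman--Kolmogorov equation, each of the bounds $p\ge cH$ and $p\le CH$ extends from $t\in(0,1]$ to all $t>0$. So $t\le1$ in both proofs below. We write $\xi_s=\ph_s(x)$.

\begin{thm}\label{t.lower}
There is $c>0$ such that $p(t,x,y)\ge cH(t,x,y)$ for $t>0$ and $x,y\in\R^d$ if and only if \eqref{L} holds.
\end{thm}

\begin{proof}
\emph{Sufficiency.} We may assume that $a:=\eps/q\le1$ in \eqref{L}. We first show that
\begin{equation}\label{eq.conc}
\PP\big(|X_t^x-\xi_t|\le Ct^{1/\alpha}\big)\ge1/2 .
\end{equation}
Let $\Omega_0$ be the event that $|L_s|\le Mt^{1/\alpha}(s/t)^{(1-a/2)/\alpha}$ for all $s\in(0,t]$. Applying \eqref{eq.max} on the intervals $(2^{-j-1}t,2^{-j}t]$, we get $1-\PP(\Omega_0)\le2c_0M^{-\alpha}\sum_{j\ge0}2^{-ja/2}$. Fix $M$ such that $\PP(\Omega_0)\ge1/2$.

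With $Z=X^x-L$, differentiation of $s\mapsto\ph_{t-s}(Z_s)$ gives the Alekseev--Gr\"obner formula
\[
Z_t-\xi_t=\int_0^tD\ph_{t-s}(Z_s)\big[b(Z_s+L_s)-b(Z_s)\big]\,ds.
\]
On $\Omega_0$ we have $\br{Z_s}^q\le C/s$ by Lemma \ref{l.noise}(1). Hence the bracket is bounded by $C|L_s|/s$. By \eqref{L} and Lemma \ref{l.flow}(1), $\|D\ph_{t-s}(Z_s)\|\le C(t/s)^{(1-a)/\alpha}$. Consequently,
\[
|Z_t-\xi_t|\le Ct^{1/\alpha}\int_0^t(s/t)^{a/(2\alpha)}\,\frac{ds}s\le Ct^{1/\alpha}
\]
on $\Omega_0$, which proves \eqref{eq.conc}.

Now fix $y$, and let $\tau=\tau(t,y)$ and $s\le a_0\tau$. The points $\xi_{t-s}$ and $y_s$ lie in $B_R$ with $R=C\tau^{-1/q}$. So $|\xi_{t-s}-y_s|\le C|\xi_t-y|$ by Lemma \ref{l.flow}(3). In view of \eqref{eq.conc} and \eqref{eq.ttau}, Proposition \ref{p.global}(2) applies with $D=C(\tau^{1/\alpha}+|y-\xi_t|)$. It gives $p\ge cH$.
\smallskip

\emph{Necessity.} Assume that $p\ge cH$. Since $\tau(t,y)\asymp t$ on $B(\xi_t,t^{1/\alpha})$, there is $c_1>0$ such that
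\[
\PP\big(|X_t^x-\xi_t|\le t^{1/\alpha}\big)\ge2c_1\qquad\text{for all }t\le1,\ x\in\R^d.
\]
By \eqref{eq.max}, we can fix $M$ with $\PP(L_t^*>Mt^{1/\alpha})\le c_1$.

Let $m>1$, and let $x,t$ satisfy $|x|=m|\xi_t|$ and $|\xi_t|\ge K$. With $R=|x|$, Lemma \ref{l.flow}(1) gives $tR^q\le A:=Cm^q$. Consider the linearized equation
\[
dV_s=Db(\xi_s)V_s\,ds+dL_s,\quad V_0=0,\qquad\text{so that}\quad V_t=\int_0^tD\ph_{t-s}(\xi_s)\,dL_s .
\]
Suppose that $R\ge E_AM$ and $L_t^*\le Mt^{1/\alpha}$. Then $|X_s^x-\xi_s|\le E_AMt^{1/\alpha}$ for $s\le t$, by Lemma \ref{l.noise}(2). Hypothesis \ref{hyp1}(3) and Gronwall's lemma now give
\[
|X_t^x-\xi_t-V_t|\le C_AM\,\omega(E_AM/R)\,t^{1/\alpha}.
\]
This is at most $t^{1/\alpha}$ once $|\xi_t|$ exceeds some $R_*(m)$. In that case $\PP(|V_t|\le2t^{1/\alpha})\ge c_1$.

For a unit vector $e$, the variable $e\cdot V_t$ has the characteristic function $\lambda\mapsto\exp(-\Sigma_e|\lambda|^\alpha)$, where $\Sigma_e=\int_0^t|D\ph_{t-s}(\xi_s)^{T}e|^\alpha ds$. Its density is thus at most $C\Sigma_e^{-1/\alpha}$, and we conclude that $\Sigma_e\le Ct$. Summing over an orthonormal basis and using Lemma \ref{l.flow}(1), we obtain
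\[
\br{\xi_t}^q\int_0^t\|D\ph_{t-s}(\xi_s)\|^\alpha\,ds\le C_*,
\]
with $C_*$ independent of $m$. We may therefore take $m=e^{2\Lambda C_*}$. The estimate applies to any piece of an orbit, so \eqref{eq.datko} holds for $g(s)=|D\ph_s(x)e|^\alpha\br{\xi_s}^q$, for all $x$ and all unit vectors $e$. The bound on $g'$ required in Lemma \ref{l.datko} follows from Hypothesis \ref{hyp1}(1). That lemma gives \eqref{L}, after taking the supremum over $e$.
\end{proof}

Condition \eqref{L} holds with $\eps=q$ if $b$ is one-sided Lipschitz continuous, since then $\|D\ph_t\|\le C$. We turn to the upper bound.

\begin{thm}\label{t.upper}
There is $C>0$ such that $p(t,x,y)\le CH(t,x,y)$ for $t>0$ and $x,y\in\R^d$ if and only if \eqref{U} holds.
\end{thm}

\begin{proof}
\emph{Sufficiency.} Fix $x$ and $j$, and let $f=f_j$ and $\Xi_t=\ph_t(B(x,1/j))$. Let $v=v_{N,\infty}$, where $N\ge K$ is so large that $\Xi_0\subset B_N$. We use the weight
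\[
W(t,y):=\frac{\tau(t,y)}{\big(\tau(t,y)^{1/\alpha}+\dist(y,\Xi_t)\big)^{d+\alpha}},
\qquad S:=\sup_{(0,1]\times\R^d}\frac vW .
\]
It suffices to bound $S$ independently of $x,j,N$. Indeed, we can then let $N\to\infty$ and use \eqref{eq.weak}, since $W(t,\cdot)\to H(t,x,\cdot)$ locally uniformly as $j\to\infty$. For given $(t,y)$ we write $\tau=\tau(t,y)$ and $D_s=\dist(y_s,\Xi_{t-s})$.
\smallskip

\emph{Step 1: $S$ is finite.} On the event $\{t<\zeta_N,\ Y_t\in\Xi_0\}$, the paths $s\mapsto Y_{t-s}$ and $s\mapsto\ph_s(Y_t)$ stay in $B_N$. They solve the same integral equation, up to the term $L_{t-s}-L_t$. By Gronwall's lemma, $D_0\le|y-\ph_t(Y_t)|\le C_NL_t^*$ on this event. Thus, by \eqref{eq.max},
\[
v(t,y)\le C_{N,j}\min\{1,tD_0^{-\alpha}\}\le C_{N,j}\,t\,(t^{1/\alpha}+D_0)^{-\alpha}.
\]
For $y\in B_N$ we have $N^{-q}t\le\tau\le t$ and $D_0\le2N$. So the right-hand side is at most $C_{N,j}W(t,y)$.
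\smallskip

\emph{Step 2: choice of a step.} Let $n,M>1$ be constants to be fixed below. If $D_0\le M\tau^{1/\alpha}$, then Proposition \ref{p.global}(1) gives
\begin{equation}\label{eq.center}
v(t,y)\le C(1+M)^{d+\alpha}W(t,y).
\end{equation}
Assume from now on that $D_0>M\tau^{1/\alpha}$. Then $\tau D_0^{-d-\alpha}\le2^{d+\alpha}W(t,y)$.

The function $s\mapsto\tau(t-s,y_s)$ is continuous and nonincreasing. It tends to $0$ as $s$ approaches the smaller of $t$ and the explosion time of $y_s$. Hence there is $h\in(0,t)$ with
\[
\tau(t-h,y_h)=\tau/n .
\]
As $y=\ph_h(y_h)$, Lemma \ref{l.flow}(1) gives $h\le C\ell(y)$, and so $h\le C\tau$. Since $\br{y_h}^q\le n/\tau$, it also gives
\begin{equation}\label{eq.chin}
\chi_h(y_h)^{-q}\le C(1+h\br{y_h}^q)\le Cn .
\end{equation}
Since $t-h\ge\tau/n$, the same lemma shows that $\Xi_{t-h}$ and $y_h$ lie in $B_R$, where $R:=C(n/\tau)^{1/q}\ge K$. By forward invariance, so do $\Xi_{t-s}$ and $y_s$ for $s\le h$. In particular, $(y,h,R)$ is an $A$-step with $A=Cn$.

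As $\ph_s$ maps $y_s$ to $y$ and $\Xi_{t-s}$ to $\Xi_t$, Lemma \ref{l.flow}(3) yields
\begin{equation}\label{eq.Ds}
D_s\ge e^{-\Lambda A}D_0,\qquad0\le s\le h.
\end{equation}
Next apply Lemma \ref{l.two} to $y_h$ and a nearest point of $\Xi_{t-h}$. Together with \eqref{eq.chin}, this gives
\begin{equation}\label{eq.gain}
J_hD_h^{-d-\alpha}\le C\chi_h(y_h)^{\eps_1-q}D_0^{-d-\alpha}\le Cn^{1-\eps_1/q}D_0^{-d-\alpha}.
\end{equation}

\emph{Step 3: the estimate for $S$.} We have $D_0\le2R$. So there is $\beta>0$, depending on $n$ but not on $t,y,x,j,N,M$, such that $r:=\beta D_0$ satisfies
\[
r\le\gamma_AR,\qquad r\le\tfrac12\tau^{-1/q},\qquad r\le\tfrac12e^{-\Lambda A}D_0 .
\]
Let $(t-s,z)\in\cT$. Then $\dist(z,\Xi_{t-s})\ge D_s/2$ by \eqref{eq.Ds}. We also have $\tau(t-s,z)\le2^q\tau(t-s,y_s)$. This is clear if $\tau(t-s,y_s)=t-s$. Otherwise $\ell(y_s)=\tau(t-s,y_s)\le\tau$, so that $\br{y_s}\ge2r$ and $\br{z}\ge\br{y_s}/2$. Therefore
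\[
v(t-s,z)\le2^{q+d+\alpha}S\,\tau(t-s,y_s)D_s^{-d-\alpha}.
\]
We insert this into \eqref{eq.up}, using \eqref{eq.gain} in the first term and \eqref{eq.Ds} in the second. As $hr^{-\alpha}\le C_nM^{-\alpha}$, we arrive at
\[
v(t,y)\le\big(Cn^{-\eps_1/q}S+C_nM^{-\alpha}S+C_n\big)W(t,y),
\]
where $C$ does not depend on $n$ and $C_n$ does not depend on $M$. Choose $n$ with $Cn^{-\eps_1/q}\le1/4$, and then $M$ with $C_nM^{-\alpha}\le1/4$. Together with \eqref{eq.center} this gives $S\le S/2+C$. By Step 1, $S\le2C$.
\smallskip

\emph{Necessity.} Assume that $p\le CH$. Let $m>1$ and $\delta\in(0,1]$. Let $x,z,t$ satisfy $|x|=m|\xi_t|$ and $|z-x|=\delta|x|$. We claim that
\begin{equation}\label{eq.nec}
\br{\xi_t}^q\int_0^t\frac{\det D\ph_s(x)}{\det D\ph_t(x)}
\Big(\frac{|\ph_t(z)-\xi_t|}{|\ph_s(z)-\xi_s|}\Big)^{d+\alpha}ds\le C_1
\end{equation}
as soon as $|\xi_t|$ exceeds some $R_*(m,\delta)\ge2K$, with $C_1$ independent of $m$ and $\delta$.

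Put $R=2|x|$, so that $tR^q\le A:=Cm^q$, and put $r=\gamma_A^{-1/\alpha}$. If $|x'-x|\le\delta|x|/2$, then $(\ph_t(x'),t,R)$ is an $A$-step and
\[
|\ph_s(z)-\ph_s(x')|\ge e^{-\Lambda A}\delta|x|/2,\qquad s\le t.
\]
Let $|\xi_t|$ be large. Then $r\le\gamma_AR$. On the event $\{L_1^*\le M_0\}$, Lemma \ref{l.noise}(2) gives $|X_s^z-\ph_s(z)|\le E_AM_0$, and hence
\[
2r<|X_s^z-\ph_s(x')|\le2|\ph_s(z)-\ph_s(x')|,\qquad s\le t.
\]
So \eqref{eq.low}, with $h=t$, yields
\[
p_*(t,z,\ph_t(x'))\ge c\int_0^t\frac{\det D\ph_s(x')}{\det D\ph_t(x')}\,|\ph_s(z)-\ph_s(x')|^{-d-\alpha}\,ds,
\]
where $c$ depends only on $d$ and $\alpha$. By assumption, for almost every $x'$ the left-hand side is at most $C\ell(\ph_t(x'))|\ph_t(z)-\ph_t(x')|^{-d-\alpha}$. Both bounds are continuous in $x'$. Letting $x'\to x$, we get \eqref{eq.nec}.

We use \eqref{eq.nec} twice. For $z=0$ and $\delta=1$ we have $\ph_s(z)\in B_K$, so $|\ph_s(z)-\xi_s|/|\xi_s|\in[1/2,3/2]$. For $z=x+\delta|x|e$, with $|e|=1$ and $\delta=\delta(m)$ small, Lemma \ref{l.flow}(3) gives $|D\ph_s(x)e|\ge e^{-\Lambda A}$ and
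\[
\frac{|\ph_s(z)-\xi_s|}{\delta|x|\,|D\ph_s(x)e|}\in[1/2,3/2],\qquad s\le t.
\]
Take $C_*=3^{d+\alpha}C_1$ and $m=e^{2\Lambda C_*}$. These estimates apply to any piece of an orbit. They show that, for all $x$ and all unit vectors $e$, the functions
\[
g_1(s)=\frac{\br{\xi_s}^{d+\alpha+q}}{\det D\ph_s(x)},\qquad
g_2(s)=\frac{|D\ph_s(x)e|^{d+\alpha}\br{\xi_s}^q}{\det D\ph_s(x)}
\]
satisfy \eqref{eq.datko}. By Hypothesis \ref{hyp1}(1), $|g_i'|\le C\br{\xi_s}^qg_i$. Lemma \ref{l.datko} gives $g_i(t)\le C\chi_t(x)^\eps g_i(0)$ for $i=1,2$. Taking the supremum over $e$, we obtain \eqref{U}.
\end{proof}

\begin{cor}\label{c.main}
The two-sided estimate \eqref{eq.main} holds if and only if \eqref{U} holds. In this case $p(t,x,y)\le C\min\{t,1\}^{-d/\alpha}$ and $\rho(y)\asymp\br{y}^{-d-\alpha-q}$.
\end{cor}

\begin{proof}
As $\det D\ph_t\le\|D\ph_t\|^d$, condition \eqref{U} implies \eqref{L}. So the equivalence follows from Theorems \ref{t.lower} and \ref{t.upper}. The other assertions follow from \eqref{eq.ttau}, \eqref{eq.large} and the invariance of $\mu$.
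\end{proof}

\section{Radial drifts and homogeneous potentials}\label{s.ex}

We finally check \eqref{L} and \eqref{U} for drifts with more structure. The left-hand sides of both conditions are submultiplicative along orbits, and they are bounded for $x\in B_K$. It is therefore enough to consider orbits which stay outside the interior of $B_K$ up to time $t$.

\begin{thm}\label{t.radial}
In addition to Hypothesis \ref{hyp1}, assume that $d=1$, or that $b(x)=-F(|x|)x$ for $|x|\ge K$ with a scalar function $F$. Then \eqref{eq.main} holds.
\end{thm}

\begin{proof}
The matrix $D\ph_t(x)$ maps $b(x)$ to $b(\ph_t(x))$, and both vectors are parallel to $x$. By Hypothesis \ref{hyp1}, $|b(\ph_t(x))|/|b(x)|\asymp\chi_t(x)^{1+q}$. If $d\ge2$, vectors orthogonal to $x$ are multiplied by $\chi_t(x)$. Hence $\|D\ph_t(x)\|\le C\chi_t(x)$ and $\det D\ph_t(x)\asymp\chi_t(x)^{d+q}$. So \eqref{U} holds with $\eps=\alpha$.
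\end{proof}

This covers the model field $b(x)=-(1+|x|^2)^{q/2}x$ of \cite{La} for every $q>0$. By Corollary \ref{c.main}, the adjoint semigroup then maps $L^1(\R^d)$ into $L^\infty(\R^d)$.

Now let $U\in C^2(\R^d)$ be positively homogeneous of degree $q+2$ and positive outside the origin. Then $b=-\nabla U$ satisfies Hypothesis \ref{hyp1} with $K=1$. For $|e|=1$ we put
\[
Q(e):=\frac{D^2U(e)}{(q+2)U(e)},
\]
and we denote the smallest eigenvalue of $Q(e)$ by $\lambda(e)$. Let $\mathscr C$ be the set of critical points of the restriction of $U$ to the unit sphere.

\begin{thm}\label{t.hom}
Let $b=-\nabla U$ be as above.
\begin{enumerate}
\item The bound $p\ge cH$ holds if and only if $q+\alpha\lambda(e)>0$ for all $e\in\mathscr C$.
\item Estimate \eqref{eq.main} holds if and only if $\Tr Q(e)<q+(d+\alpha)\min\{\lambda(e),1\}$ for all $e\in\mathscr C$.
\end{enumerate}
\end{thm}

\begin{proof}
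We parametrize the orbit by $\sigma=-\log\chi_t(x)$ and put $e_\sigma=\ph_t(x)/|\ph_t(x)|$. Euler's identity gives $d\sigma/dt=(q+2)U(e_\sigma)|\ph_t(x)|^q$. With $\nabla_S$ the gradient on the sphere, we obtain
\[
\frac{de_\sigma}{d\sigma}=-\frac{\nabla_SU(e_\sigma)}{(q+2)U(e_\sigma)},\qquad
\frac{d}{d\sigma}D\ph_t(x)=-Q(e_\sigma)D\ph_t(x).
\]
Put $\psi=q+\alpha\lambda$ in case (1) and $\psi=q+(d+\alpha)\min\{\lambda,1\}-\Tr Q$ in case (2). As $Q$ is symmetric, the left-hand side of \eqref{L}, respectively \eqref{U}, is at most $\exp(-\int_0^\sigma\psi(e_a)\,da)$.

If $x/|x|\in\mathscr C$, then $e_\sigma$ is constant and equality holds. Moreover, $\sigma\to\infty$ as $|x|\to\infty$ for fixed small $t$. Hence it is necessary that $\psi>0$ on $\mathscr C$.

Conversely, let $\psi>0$ on $\mathscr C$. By compactness, $\psi\ge\eps-C|\nabla_SU|^2$ on the sphere for some $\eps>0$. Since
\[
\frac{d}{d\sigma}U(e_\sigma)^2=-\frac2{q+2}|\nabla_SU(e_\sigma)|^2,
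\]
the integral of $|\nabla_SU|^2$ along any orbit is at most $C$. Thus $\int_0^\sigma\psi(e_a)\,da\ge\eps\sigma-C$, which gives \eqref{L}, respectively \eqref{U}. We conclude by Theorem \ref{t.lower} and Corollary \ref{c.main}.
\end{proof}

\begin{example}
Let $d=q=2$ and $U(x)=x_1^4+2ax_1^2x_2^2+x_2^4$ with $a>-1$. The case $a=1$ is radial. For $a\ne1$, the set $\mathscr C$ consists of the directions of the axes and of the diagonals. The eigenvalues of $Q$ there are $3$ and $\lambda'$, where $\lambda'=a$ on the axes and $\lambda'=(3-a)/(1+a)$ on the diagonals.

As $\lambda'>-1$, the lower bound $p\ge cH$ always holds. The condition in Theorem \ref{t.hom}(2) reads $(1+\alpha)^{-1}<\lambda'<1+\alpha$. So \eqref{eq.main} holds if and only if
\[
\frac1{1+\alpha}<a<\frac{2+3\alpha}{2+\alpha}.
\]
In particular, the upper bound fails for the convex potential $x_1^4+x_2^4$, for every $\alpha\in(0,2)$.

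The lower bound can fail as well. In polar coordinates let $U=r^4(2+\cos k\theta)$, where $k$ is a positive integer. The direction $\theta=0$ is critical, with $\lambda=1-k^2/12$. Hence $p\ge cH$ is false if $k^2\ge12(1+2/\alpha)$.
\end{example}

\end{document}
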